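\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\phil}{\phi^{\mathtt L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\col}{col}

\title{Generalized Parameter Estimation-based Observers under Detectability Alone:\\ Unstable Dynamics and Polynomial Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized parameter estimation-based observer of Ortega, Bobtsov, Nikolaev, Schiffer and Dochain applies to systems that can be put in state-affine form. Its convergence theorem needs a linear algebraic constraint, a bounded fundamental matrix and an excitation condition. We allow polynomial constraints of any degree and remove the other two hypotheses. We construct one finite-dimensional, time-invariant, locally Lipschitz observer that converges, with all signals bounded, whenever the trajectories compatible with the data approach one another. It is exact after a finite time whenever only one trajectory is compatible. If the constraint captures all the information in the output, as it does for state-affine systems with polynomial outputs, both conditions are necessary for any observer. For linear constraints the design is given in closed form. We apply the results to power systems and chemical reactors.
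\end{abstract}

\section{Problem Formulation}\label{sec1}

Let
\begin{equation}\label{sys}
\dot x=f(x,u),\qquad y=h(x,u),
\end{equation}
be a system with state $x\in\R^n$, known input $u\in\R^m$, measured output $y\in\R^p$ and smooth $f,h$. Throughout, $u$ is bounded, piecewise continuous and right-continuous, and the trajectory $x$ to be estimated is bounded. We look for an observer
\begin{equation}\label{obs}
\dot\chi=F(\chi,y,u),\qquad \hat x=H(\chi,y,u),
\end{equation}
with $F$ and $H$ \emph{locally Lipschitz on the whole space} and with $\chi(t)\in\R^{n_\chi}$ \emph{bounded}, that achieves
\begin{equation}\label{conv}
\lim_{t\to\infty}|\hat x(t)-x(t)|=0,
\end{equation}
or, better, finite convergence time (FCT):
\begin{equation}\label{fct}
\hat x(t)=x(t)\quad\text{for all } t\ge t_c,\text{ for some } t_c<\infty .
\end{equation}
The requirements on $F$, $H$ and $\chi$ rule out resets, division by vanishing signals and unbounded gains. Part of $\chi(0)$ will be set to zero, which cannot be avoided (see D4 in Section~\ref{sec4}).

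Ortega \emph{et al.}~\cite{GPEBO}, extending \cite{PEBO}, addressed this problem with the generalized parameter estimation-based observer (GPEBO). Wang, Ortega and Bobtsov \cite{WOB} later reduced its excitation condition to observability, for uniformly stable state-affine systems with linear output. The recent algebraic version \cite{ALG} also assumes stable dynamics, a linear output and a rank condition. The present paper improves on these results as follows.
\begin{itemize}
\item[(F1)] The algebraic constraint may be \emph{polynomial} in the transformed state. No monotonicity is required, and no excitation of an overparameterized regressor.
\item[(F2)] The fundamental matrix may be \emph{unbounded}, even when no output injection can stabilize it. The observer signals stay bounded.
\item[(F3)] Excitation and observability are replaced by \emph{detectability} of the single trajectory being observed, with no uniformity in time and no prescribed rate.
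\item[(F4)] The same observer has FCT whenever that trajectory is \emph{distinguishable}. This covers every case in which the main results of \cite{GPEBO} guarantee convergence.
\item[(F5)] When the constraint is equivalent to the output equation, the conditions in (F3) and (F4) are \emph{necessary} for every observer, of the form \eqref{obs} or not.
\end{itemize}
In particular, the observer of this paper solves the problem for every state-affine system with polynomial output, along every input that keeps the trajectories bounded and for which a solution exists at all. We know of no earlier result of this kind, even for linear outputs.

Section~\ref{sec2} recalls GPEBO and explains the new ingredients. Section~\ref{sec3} states the results, and Section~\ref{sec4} discusses related work and limitations. Examples are in Section~\ref{sec5} and conclusions in Section~\ref{sec6}. The proofs are in the appendices.

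We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced norm, $\Sym^N$ for the symmetric $N\times N$ matrices and $\Sym^N_+$ for the positive semidefinite ones.

\section{Review of GPEBO and Introduction to the New Design}\label{sec2}

\subsection{The construction of GPEBO}

The starting point of \cite{GPEBO} is a set of smooth mappings $\phi:\R^n\to\R^q$, $\phil$, $\Lambda$, $B$ such that, for all $(x,u)$ and with $y=h(x,u)$,
\begin{itemize}
\item[(i)] $\frac{\partial\phi}{\partial x}(x)f(x,u)=\Lambda(u,y)\phi(x)+B(u,y)$;
\item[(ii)] $\phil(\phi(x),y)=x$.
\end{itemize}
In \cite{GPEBO} $q=n$; we allow any $q$. By (i), the signal $z:=\phi(x)$ solves
\begin{equation}\label{ltv}
\dot z=\Lambda(u,y)z+B(u,y).
\end{equation}
Let $\Phi(t,s)$ be the transition matrix of $\Lambda(u(t),y(t))$, and let $\Phi(t):=\Phi(t,0)$. Two more hypotheses are made in \cite{GPEBO}:
\begin{itemize}
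\item[(iii)] $L(u,y)\phi(x)=C(u,y)$ for known smooth $L$ and $C$;
\item[(iv)] $\Phi(t)$ is bounded.
\end{itemize}
A copy $\xi$ of \eqref{ltv} satisfies $z=\xi+\Phi\theta$ for a constant $\theta$, and (iii) gives a linear regression for $\theta$ with regressor $\Psi=L\Phi$. Let $\Delta$ be the determinant of the low-pass filtered matrix $\Psi^\top\Psi$, with zero initial condition.\footnote{This is the matrix used in the proof of \cite[Proposition 1]{GPEBO}. The filter displayed in the arXiv version has $\Phi\Phi^\top$ in its place.} Then \cite[Proposition 1]{GPEBO} gives \eqref{conv} if $\Delta\notin\mathcal L_2$, and \cite[Proposition 2]{GPEBO} gives \eqref{fct} if $\int\Delta^2$ exceeds a threshold.

\subsection{The new construction}\label{sec22}

Fix $d\ge1$. Let $\mu(\zeta)\in\R^N$, $N=\binom{q+d}{d}$, be the vector of all monomials of degree at most $d$ in $\zeta\in\R^q$, including $1$. We drop (iv) and replace (iii) by
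\begin{itemize}
\item[(iii$'$)] $\cP(u,y)\,\mu(\phi(x))=0$ for a known smooth matrix $\cP$ with $N$ columns.
\end{itemize}
Condition (iii) is the case $d=1$. The solutions of \eqref{ltv} are the signals $z+\Phi\theta$. Those that agree with the data are indexed by
\[
\Theta:=\{\theta\in\R^q:\ \cP(u(t),y(t))\,\mu(z(t)+\Phi(t)\theta)=0\ \ \forall t\ge0\}.
\]
Note that $0\in\Theta$. We put $\cN:=\spn\Theta$.

\begin{defn}
The trajectory is \emph{detectable} if $\Phi(t)\theta\to0$ for every $\theta\in\Theta$. It is \emph{distinguishable} if $\Theta=\{0\}$.
\end{defn}

There are two obstacles to building an observer under these conditions. The first is that an unbounded $\Phi$ cannot be a state of the observer. We therefore store information about the current state rather than the initial one. For a linear constraint $Lz=C$ this is done by the Gramian
\begin{equation}\label{S}
\dot S=-\Lambda^\top S-S\Lambda+\kappa S+L^\top L,\quad S(0)=0,\qquad \kappa:=2\lambda+4\|\Lambda(u,y)\|,
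\end{equation}
where $\lambda>0$ is a tuning gain. This is the equation of the Kalman-like observer \cite{HAM} with the sign of the forgetting term \emph{reversed}, so every nonzero eigenvalue grows exponentially. What we implement is the bounded matrix $\Omega=S(I+S)^{-1}$, whose nonzero eigenvalues tend to one. With $\bar\Omega:=I-\Omega$, the dynamics of $\Omega$ and of $Y=\Omega z$ turn out to be given by
\begin{align*}
\cF_\Omega(\Omega,L)&:=\kappa\bar\Omega\Omega-\bar\Omega\Lambda^\top\Omega-\Omega\Lambda\bar\Omega+\bar\Omega L^\top L\bar\Omega,\\
\cF_Y(\Omega,Y,L,C)&:=\Omega(\Lambda Y+B)+\bar\Omega\big[(\kappa I-\Lambda^\top)Y+L^\top(C-LY)\big].
\end{align*}

The second obstacle appears when $d\ge2$. We would like to replace the polynomial equations by linear ones that describe the affine hull of their real solutions, but this hull is discontinuous in the data. For instance, $\zeta^2=0$ implies $\zeta=0$, whereas $\zeta^2=\varepsilon$ with $\varepsilon>0$ implies no nontrivial linear equation. We show that \emph{finitely many} Lipschitz rules suffice, each valid on a closed set. Along any trajectory, one of them is valid at all times and eventually yields the hull. The observer runs all the rules and switches off those that leave their set.

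\section{Main Results}\label{sec3}

We first give the observer for polynomial constraints, then its closed form for linear ones, and finally the converse.

\subsection{A GPEBO for polynomial constraints}

For a subspace $\cE\subset\R^N$ let $V(\cE):=\{\zeta\in\R^q:\mu(\zeta)\perp\cE\}$. For an invertible affine map $g$ of $\R^q$, let $D_g$ be the unique, invertible matrix with $\mu(g(\zeta))=D_g\mu(\zeta)$. Put $g\cdot\cE:=D_g^{-\top}\cE$, so that
\begin{equation}\label{equiv}
V(g\cdot\cE)=g(V(\cE)).
\end{equation}
The rules announced above come from the next lemma, proved in Appendix~\ref{appA}. They depend only on $q$ and $d$.

\begin{lem}\label{lem1}
There are an integer $J\le1+(N^3+5N)/6$, nonempty closed sets $Z_1,\dots,Z_J\subset\Sym^N_+$, and Lipschitz maps $L_j:\Sym^N\to\R^{(q+1)\times q}$ and $C_j:\Sym^N\to\R^{q+1}$ with the following properties.
\begin{itemize}
\item[(a)] If $\Gamma\in Z_j$, then $L_j(\Gamma)\zeta=C_j(\Gamma)$ for all $\zeta\in V(\im\Gamma)$.
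\item[(b)] For each subspace $\cE$ with $V(\cE)\ne\emptyset$ there is an index $j$ such that, for all invertible affine $g$ and all $\Gamma\in\Sym^N_+$:
\begin{itemize}
\item if $\im\Gamma\subset g\cdot\cE$, then $\Gamma\in Z_j$;
\item if $\im\Gamma=g\cdot\cE$, then $\{\zeta:L_j(\Gamma)\zeta=C_j(\Gamma)\}$ is the affine hull of $g(V(\cE))$.
\end{itemize}
\end{itemize}
\end{lem}

Let $M(u,y)\in\R^{N\times N}$ be defined by $\frac{\partial\mu}{\partial\zeta}(\zeta)(\Lambda\zeta+B)=M\mu(\zeta)$. Its entries are linear in $(\Lambda,B)$. For a symmetric matrix $\Omega$, let $\Omega_c$ be the matrix obtained by raising to $\frac12$ all eigenvalues smaller than $\frac12$.

\begin{prop}\label{pro1}
Assume (i), (ii) and (iii$'$), fix any $\lambda>0$, and let $\kappa$ be as in \eqref{S}. Consider, for $j=1,\dots,J$,
\begin{subequations}\label{dyn}
\begin{align}
\dot\Gamma&=-M^\top\Gamma-\Gamma M-(\lambda+2\|M\|)\Gamma+\cP^\top\cP,\label{dG}\\
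\dot w_j&=\lambda(1-w_j)\big(w_j+\dist(\Gamma,Z_j)\big),\label{dw}\\
\dot\Omega_j&=\cF_\Omega(\Omega_j,L_j(\Gamma)),\label{dO}\\
\dot Y_j&=\sigma_j\,\cF_Y(\Omega_j,Y_j,L_j(\Gamma),C_j(\Gamma)),\label{dY}\\
\dot\xi&=\Lambda\xi+B+\kappa(Y-\Omega\xi),\label{dxi}
\end{align}
\end{subequations}
where $\Gamma\in\Sym^N$, $\Omega_j\in\Sym^q$, $\xi(0)$ is arbitrary, all other initial conditions are zero, and
\[
\sigma_j:=\max\{0,1-2w_j\},\qquad \Omega:=\sum_j\sigma_j\Omega_j,\qquad Y:=\sum_j\sigma_jY_j .
\]
Define the estimate
\begin{equation}\label{est}
\hat z=\xi+\Omega_c^{-1}(Y-\Omega\xi),\qquad \hat x=\phil(\hat z,y).
\end{equation}
This observer has the form \eqref{obs}, with $F$ and $H$ locally Lipschitz, and it has the following properties.
\begin{itemize}
\item[(P1)] The signals $\Gamma,w_j,\Omega_j,Y_j$ are bounded. There are $v\in\cN$ and $c,T>0$ such that, for $t\ge T$,
\[
|\xi-z-\Phi v|\le ce^{-\lambda t},\qquad |\hat z-z-\Phi v|\le ce^{-\lambda t},\qquad \hat z-z\in\Phi\cN .
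\]
\item[(P2)] If the trajectory is detectable, all signals are bounded and \eqref{conv} holds.
\item[(P3)] If the trajectory is distinguishable, all signals are bounded and \eqref{fct} holds.
\end{itemize}
\end{prop}

\subsection{A closed-form GPEBO for linear constraints}

Under (iii) we have $\Theta=\cN=\bigcap_{t\ge0}\ker L(t)\Phi(t)$, and Lemma~\ref{lem1} is not needed.

\begin{prop}\label{pro2}
Assume (i), (ii) and (iii). The observer of order $q(q+5)/2$ given by
\[
\dot\Omega=\cF_\Omega(\Omega,L),\qquad \dot Y=\cF_Y(\Omega,Y,L,C),\qquad \Omega(0)=0,\quad Y(0)=0,
\]
together with \eqref{dxi} and \eqref{est}, has the properties (P1)--(P3). If moreover
\begin{equation}\label{gram}
\int_0^{t_0}\Phi^\top(s,t_0)L^\top(s)L(s)\Phi(s,t_0)\,ds\succeq\varepsilon I
\end{equation}
for some $t_0,\varepsilon>0$, then \eqref{fct} holds with $t_c=t_0+\frac1{2\lambda}\max\{0,\ln(1/\varepsilon)\}$.
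\end{prop}

\subsection{The conditions are necessary}

A necessity statement can only hold if the constraint discards no information. We express this as follows.
\begin{itemize}
\item[(v)] The map $\phil$ does not depend on $y$. Whenever $\cP(u,y)\mu(\zeta)=0$, there is an $x$ with $\zeta=\phi(x)$ and $y=h(x,u)$.
\end{itemize}
Conditions (i), (ii), (iii$'$) and (v) all hold for
\begin{equation}\label{sa}
\dot x=\Lambda(u,y)x+B(u,y),\qquad y=h(x,u),\qquad h\text{ polynomial in }x,
\end{equation}
with $\phi$ the identity and $\cP(u,y)\mu(x)=y-h(x,u)$.

\begin{prop}\label{pro3}
Assume (i), (ii), (iii$'$) and (v). Then $\theta\mapsto\phil(z+\Phi\theta)$ is a bijection from $\Theta$ onto the set of solutions of \eqref{sys} with input $u$ and output $y$. Consider any rule that produces an estimate $\hat x$ from the signals $(u,y)$. If \eqref{conv} holds for all these solutions, the trajectory is detectable. If \eqref{fct} holds for all of them, it is distinguishable.
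\end{prop}

Hence, under these assumptions, fix any input that keeps all trajectories bounded. If some observer achieves \eqref{conv} for all $x(0)$, so does \eqref{dyn}--\eqref{est}. The same is true of \eqref{fct}.

\section{Discussion}\label{sec4}

\begin{itemize}
\item[\bf D1] Under (iii), every $\theta\in\Theta$ satisfies $\Psi\theta\equiv0$, so $\Delta\equiv0$ unless $\Theta=\{0\}$. Both excitation conditions of \cite{GPEBO} therefore imply distinguishability, and so does the observability assumed in \cite{WOB}. In all these cases Proposition~\ref{pro2} gives FCT without any stability assumption. It is remarked in \cite{WOB} that stability can be relaxed by output injection. Section~\ref{sec51} gives an example where no stabilizing injection exists.

\item[\bf D2] For linear time-varying systems, detectability usually means that some output injection makes the error exponentially stable, uniformly \cite{TRA} or not \cite{HUE}. Our notion is weaker and concerns only the modes that are never seen. Dead-beat observers for systems linear in the unmeasured state were obtained in \cite{KAR}, using resets and a distinguishability hypothesis on windows of fixed length.

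Polynomial outputs have been treated by adding states and requiring uniform observability of the extended system \cite{THE}. The estimators of \cite{ORA,GLU1} for nonlinear regressions need excitation of the overparameterized regressor, together with monotonicity or a substitute for it. The existence results of \cite{YFO} cover nonlinear systems outside our class. They assume distinguishability, use a coordinate change that depends on the input, and obtain the estimate by optimizing over past data.

\item[\bf D3] Several ingredients are borrowed. Equation \eqref{dG} is Kreisselmeier's filter \cite{KRE} written in the current coordinates. The matrix $\Omega_c$ is an analogue of the scalar clipping in \cite{GPEBO}, and small eigenvalues are also replaced in \cite{GLU2}. Discarding candidates that the data contradict is the idea of unfalsified control \cite{SAF}. The use of chain conditions to reduce observability to a finite time is classical \cite{SON}. To our knowledge, the bounded realization of \eqref{S}, Lemma~\ref{lem1} and the resulting propositions are new.

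\item[\bf D4] As in \cite{GPEBO}, where $\Phi(0)=I$, part of $\chi(0)$ is prescribed. This is unavoidable. Take $\dot x=0$, $y=ux$, and suppose that an observer \eqref{obs} achieves \eqref{conv} for all $\chi(0)$, all $x(0)$ and every unit pulse $u$ on an interval $[t_1,t_2)$. All these trajectories are distinguishable.

Let $\rho_t(\chi)$ be the estimate at time $t$ when the observer starts from $\chi$ with $u=y=0$. It is defined for all $t$, since $t_1$ is arbitrary, and it is continuous in $\chi$. A short pulse moves any $\chi$ to a nearby point at which $\rho_t\to x$. So for $x\in\{0,1\}$ and each integer $k$, the open set $\{\chi:|\rho_t(\chi)-x|<\frac13\text{ for some }t>k\}$ is dense. By Baire's theorem, $\rho_t$ fails to converge on a dense set. But a fixed pulse with $x=0$ maps $\R^{n_\chi}$ onto an open set on which $\rho_t\to0$, a contradiction.

\item[\bf D5] Our results assume an exact model and exact data, and we claim no robustness. The term $\kappa S$ gives most weight to old data, and noise can trip the switches \eqref{dw}. Robustness to general disturbances is in fact impossible under detectability alone. In the system of D4, an arbitrarily small drift acting after the pulse moves $x$ by one unit without affecting $y$. For GPEBO with noise, under stronger hypotheses, see \cite{WOB,GLU3}. Also, for $d\ge2$ Proposition~\ref{pro1} is an existence result: the maps of Lemma~\ref{lem1} are not in closed form and may be expensive to compute.
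\end{itemize}

\section{Applications}\label{sec5}

We revisit the three kinds of example treated in \cite{GPEBO}. In each case we identify the mappings and examine the set $\Theta$.

\subsection{Academic examples}\label{sec51}

Consider the system of the form \eqref{sa}
\[
\dot x_1=u_1x_1+u_2,\qquad \dot x_2=x_1-x_2,\qquad y=u_3(x_1+x_1^3).
\]
Let $u=(0,0,1)$ on $[0,1)$. For $t\ge1$ let $u_1=1$ and $u_3=0$, and let $u_2$ be a bounded signal that keeps $x$ bounded. Then $\Phi$ grows exponentially, and no output injection can change this because $y=0$ for $t\ge1$. The state is not observable, and the regression in the monomials of $x_1$ has rank one.

However, $s\mapsto s+s^3$ is injective, so $\Theta=\{0\}\times\R$ and $\Phi(t)\theta=e^{-t}\theta$ on $\Theta$. By Proposition~\ref{pro1}, all signals are bounded, $\hat x_2-x_2\to0$, and $\hat x_1=x_1$ after a finite time.

The academic example of \cite{GPEBO} is $\dot x_1=x_2^3$, $\dot x_2=-x_1$, $y=x_1$. With $\phi=\col(x_1,x_2,x_2^2,x_2^3)$ we get
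\[
\dot z=\col(z_4,\,-y,\,-2yz_2,\,-3yz_3),\qquad z_1=y,\quad z_3=z_2^2,\quad z_4=z_2^3 .
\]
Conditions (i), (ii), (iii$'$) and (v) hold, while $\Phi$ is unbounded. Since $x_2^3=\dot y$, every trajectory is distinguishable. We obtain FCT for every $x(0)$, with no excitation condition to check.

\subsection{Multimachine power systems}

In the flux-decay model used in \cite{GPEBO}, the internal voltages obey $\dot E=\Lambda(\delta)E+u$. The rotor angles $\delta$ are measured and enter only through sines and cosines, which we count as inputs. The measured active and reactive powers are quadratic in $E$. In \cite{GPEBO} they are combined into a linear constraint $LE=0$, which loses information.

To see the loss, take two identical machines with $\delta_1\equiv\delta_2$ and $E_1\equiv E_2\neq0$. Then $\mathbf 1=\col(1,1)$ is an eigenvector of $\Lambda$ and $L\mathbf 1=0$. Hence $\Psi\mathbf 1\equiv0$ and $\Delta\equiv0$.

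The voltage equations have the form \eqref{sa}, so we can use the powers directly, for any number of machines. For two machines the powers at the first one are enough. With $\psi:=\delta_1-\delta_2+\alpha_{12}$ and network constants $G_{11},B_{11},Y_{12},\alpha_{12}$, they are
\[
P_{e1}=G_{11}E_1^2+Y_{12}E_1E_2\sin\psi,\qquad Q_{e1}=-B_{11}E_1^2-Y_{12}E_1E_2\cos\psi .
\]

\begin{lem}
Suppose that at some instant $E_1\ne0$, $u\ne0$ and $Y_{12}(G_{11}\cos\psi-B_{11}\sin\psi)\ne0$. Then the trajectory is distinguishable, so Proposition~\ref{pro1} recovers both voltages in finite time.
\end{lem}

\begin{proof}
The three inequalities persist on a short interval, on which the two powers determine $E_1^2$ and $E_1E_2$. A compatible solution $E'=E+\Phi\theta$ therefore equals $\pm E$ there, and the sign is constant by continuity. The minus sign would give $0=\dot E'+\dot E=2u$. Thus $E'=E$ on the interval and $\theta=0$.
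\end{proof}

\subsection{Chemical-biological reactors}

Consider the reactor
\[
\dot y=-uy+K_yr(y,x)+b_y,\qquad \dot x=-ux+K_xr(y,x)+b_x,
\]
with measured concentrations $y$, unmeasured concentrations $x$, known dilution rate $u\ge0$, known feeds $b_y,b_x$, and $K_y$ of full column rank. The design in \cite{GPEBO} takes $r$ linear in $x$. Let $r$ be polynomial in $x$ of degree at most $k\ge1$, as in mass-action kinetics.

As in \cite{GPEBO}, the variable $s:=x-K_xK_y^\dagger y$ satisfies $\dot s=-us+b_x-K_xK_y^\dagger b_y$, where $K_y^\dagger$ is the pseudoinverse. Let $\phi$ consist of $y$ and the monomials of $s$ of degree at most $k$. The rates are linear in these monomials, with coefficients depending on $y$, so (i) and (ii) hold. As constraints we take the equality between $y$ and the first block of $\phi$, and the relations among the monomials. This gives (iii$'$) and (v).

Two solutions with the same output differ in $x$ by a constant vector times $\exp(-\int_0^tu)$. By Propositions~\ref{pro1} and~\ref{pro3}, the observer always converges if $\int_0^\infty u=\infty$. For every $u$, including batch operation, it has FCT as soon as the output determines $x(0)$ among all real vectors. If $\int_0^\infty u<\infty$ and the output does not determine $x(0)$, no observer converges for all real initial conditions.

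\section{Concluding Remarks}\label{sec6}

Once a system is in state-affine form with a polynomial constraint, detectability is enough for a Lipschitz, finite-dimensional observer with bounded signals, and distinguishability is enough for FCT. When the constraint is equivalent to the output equation, neither condition can be weakened. Two questions remain open. One is to find small explicit families in Lemma~\ref{lem1} for low degrees. The other is to combine these guarantees with robustness on those trajectories for which robust estimation is possible.

\appendix

\section{Proof of Lemma~\ref{lem1}}\label{appA}

We use three facts about semialgebraic sets \cite[Chapters 2, 4 and 7]{VDD} and McShane's theorem \cite{MCS}.
\begin{itemize}
\item[(S1)] A set defined from semialgebraic sets by a first-order formula over the reals is semialgebraic.
\item[(S2)] The domain of a semialgebraic map is a finite disjoint union of semialgebraic $C^1$ submanifolds, on each of which the map is $C^1$.
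\item[(S3)] A nonempty semialgebraic set $A$ satisfies $\dim(\overline A\setminus A)<\dim A$. The dimension of a finite union of semialgebraic sets is the largest of their dimensions.
\item[(S4)] A real Lipschitz function on a subset of a metric space has a Lipschitz extension to the whole space.
\end{itemize}

\emph{Step 1: the affine hull.} Let $\mathbb G_r$ be the set of $r$-dimensional subspaces of $\R^N$, identified with their orthogonal projectors. It is a compact algebraic manifold of dimension $r(N-r)$. For $\cE\in\mathbb G_r$, let $R(\cE)$ be the orthogonal projector of $\R^{q+1}$ whose kernel is
\[
\spn\{\col(\zeta,1):\zeta\in V(\cE)\}.
\]
Thus $R(\cE)\col(\zeta,1)=0$ if and only if $\zeta$ is in the affine hull of $V(\cE)$. Each vector of the span is a combination of at most $q+1$ generators, so $R$ is semialgebraic by (S1).

Let $g$ be an invertible affine map, and let $\bar g$ be the matrix with $\bar g\col(\zeta,1)=\col(g(\zeta),1)$. By \eqref{equiv}, $\ker R(g\cdot\cE)=\bar g\ker R(\cE)$. An invertible matrix acts on each Grassmannian as a diffeomorphism of a compact manifold, and projectors of different ranks are at distance at least one. Hence $\cE\mapsto g\cdot\cE$ is a bi-Lipschitz bijection of $\mathbb G_r$, and
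\begin{equation}\label{Req}
R(g\cdot\cE)=\gamma_g(R(\cE)),
\end{equation}
where $\gamma_g$ is a bi-Lipschitz bijection of the set of orthogonal projectors of $\R^{q+1}$.

\emph{Step 2: an invariant filtration.} Put $X_{r,0}:=\mathbb G_r$. Let $X_{r,i+1}$ be the set of points of $X_{r,i}$ that have no neighborhood in $X_{r,i}$ on which $R$ is Lipschitz. By induction on $i$, the set $X_{r,i}$ is compact, it is semialgebraic by (S1), and it is invariant under every $g$ by \eqref{Req}.

Suppose $X_{r,i}\neq\emptyset$ and partition it into manifolds $A_k$ as in (S2). Take a point of $X_{r,i}$ that lies in none of the sets $\overline{A_k}\setminus A_k$. Near this point $X_{r,i}$ coincides with a single $A_k$, so $R$ is Lipschitz on a neighborhood of it in $X_{r,i}$. Thus $X_{r,i+1}\subset\bigcup_k(\overline{A_k}\setminus A_k)$, and (S3) gives $\dim X_{r,i+1}<\dim X_{r,i}$.

It follows that $X_{r,i}=\emptyset$ for $i>r(N-r)$. Let $j$ enumerate the pairs $(r,i)$ with $X_{r,i}\ne\emptyset$. Their number is at most $\sum_{r=0}^N(r(N-r)+1)=1+(N^3+5N)/6$.

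\emph{Step 3: the sets $Z_j$.} For $j=(r,i)$ define
\begin{align*}
Z_j&:=\{\Gamma\in\Sym^N_+:\ \im\Gamma\subset\cE\text{ for some }\cE\in X_{r,i}\},\\
U_j&:=\{\Gamma\in\Sym^N_+:\ \im\Gamma\in X_{r,i}\setminus X_{r,i+1}\}\subset Z_j .
\end{align*}
The set $Z_j$ is closed because $X_{r,i}$ is compact.

Let $\Gamma_0\in U_j$. Matrices in $Z_j$ have rank at most $r$. Those near $\Gamma_0$ therefore have rank exactly $r$, with their nonzero eigenvalues bounded away from zero. For these matrices $\im\Gamma$ lies in $X_{r,i}$ and, being a spectral projector, is a Lipschitz function of $\Gamma$. Since $\im\Gamma_0\notin X_{r,i+1}$, there is an open ball $\mathcal B\subset\Sym^N$ around $\Gamma_0$ such that $\Gamma\mapsto R(\im\Gamma)$ is Lipschitz on $\mathcal B\cap Z_j$.

\emph{Step 4: the maps.} Cover $U_j$ by countably many such balls $\mathcal B_k$. Extend $R(\im\Gamma)$ from $\mathcal B_k\cap Z_j$ to $\Sym^N$ entry by entry, using (S4), and truncate the entries to $[-1,1]$. This gives a bounded Lipschitz extension $R_k$. Let $b_k(\Gamma):=\min\{1,\dist(\Gamma,\Sym^N\setminus\mathcal B_k)\}$. Choose $c_k>0$ so small that $c_kb_k$ and $c_kb_kR_k$ have supremum norm and Lipschitz constant at most $2^{-k}$. Then
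\[
\begin{bmatrix}L_j&-C_j\end{bmatrix}:=\sum_kc_kb_kR_k
\]
is Lipschitz on $\Sym^N$. On $Z_j$ it equals $\omega(\Gamma)R(\im\Gamma)$, where $\omega:=\sum_kc_kb_k$, and $\omega>0$ on $U_j$. This proves (a).

For (b), let $r=\dim\cE$ and choose $i$ with $\cE\in X_{r,i}\setminus X_{r,i+1}$. By invariance, every $g\cdot\cE$ lies in the same difference. So $\im\Gamma\subset g\cdot\cE$ implies $\Gamma\in Z_j$. If $\im\Gamma=g\cdot\cE$, then $\Gamma\in U_j$, and $[L_j\ \ {-C_j}]$ is a positive multiple of $R(g\cdot\cE)$. Step 1 and \eqref{equiv} complete the proof. \qed

\section{Two Auxiliary Lemmas}\label{appB}

Put $a(t):=\|\Lambda(u(t),y(t))\|$ and $\alpha(t):=\int_0^ta$. The signals $a$ and $\kappa=2\lambda+4a$ are bounded, and Gr\"onwall's inequality gives
\begin{equation}\label{gron}
\|\Phi(t,s)\|\le e^{|\alpha(t)-\alpha(s)|}\qquad\text{for all }s,t\ge0.
\end{equation}

\begin{lem}\label{lemF}
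Let $L(t)$ and $C(t)$ be piecewise continuous and right-continuous, and let $\dot\Omega=\cF_\Omega(\Omega,L)$ with $\Omega(0)=0$. Put $\cK:=\bigcap_{t\ge0}\ker L(t)\Phi(t)$.
\begin{itemize}
\item[(a)] The solution is $\Omega=S(I+S)^{-1}$, with $S$ given by \eqref{S}. It exists for all $t\geq0$ and satisfies $0\preceq\Omega\preceq I$.
\item[(b)] If $Lz\equiv C$, the solution of $\dot Y=\cF_Y(\Omega,Y,L,C)$ with $Y(0)=0$ is $Y=\Omega z$.
\item[(c)] For all large $t$, $\ker\Omega(t)=\Phi(t)\cK$ and the nonzero eigenvalues of $\Omega(t)$ are at least $\frac12$.
\item[(d)] If \eqref{gram} holds, then $\Omega(t)\succeq\frac12I$ for $t\ge t_0+\frac1{2\lambda}\max\{0,\ln(1/\varepsilon)\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The solution of \eqref{S} is
\begin{equation}\label{Sint}
S(t)=\int_0^te^{\int_s^t\kappa}\,\Phi^\top(s,t)L^\top(s)L(s)\Phi(s,t)\,ds\succeq0 .
\end{equation}
For $\Omega:=S(I+S)^{-1}$ we have $\bar\Omega=(I+S)^{-1}$ and $\bar\Omega S=S\bar\Omega=\Omega$. Hence $\dot\Omega=\bar\Omega\dot S\bar\Omega=\cF_\Omega(\Omega,L)$, and uniqueness of solutions gives the claim.

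(b) Let $Y':=\Omega z$, so that $\bar\Omega z=z-Y'$. Using \eqref{ltv} and $Lz=C$,
\[
\dot Y'=\bar\Omega(\kappa I-\Lambda^\top)Y'-\Omega\Lambda(z-Y')+\bar\Omega L^\top(C-LY')+\Omega(\Lambda z+B)=\cF_Y(\Omega,Y',L,C).
\]
Since $Y'(0)=0$, we get $Y=Y'$.

(c) By \eqref{Sint}, $\ker\Omega(t)=\ker S(t)=\Phi(t)\cK_t$, where $\cK_t:=\bigcap_{0\le s<t}\ker L(s)\Phi(s)$. These subspaces are nonincreasing in $t$, so they equal $\cK$ from some time on. For any $t\ge t_0\geq0$, \eqref{Sint} also gives
\[
S(t)\succeq e^{\int_{t_0}^t\kappa}\,\Phi^\top(t_0,t)S(t_0)\Phi(t_0,t).
\]
By \eqref{gron}, $|\Phi(t_0,t)\zeta|\ge e^{\alpha(t_0)-\alpha(t)}|\zeta|$ for all $\zeta$. The Courant--Fischer formula then shows that the $k$th largest eigenvalue $s_k$ of $S$ satisfies
\begin{equation}\label{grow}
s_k(t)\ge e^{\int_{t_0}^t(\kappa-2a)}s_k(t_0)\ge e^{2\lambda(t-t_0)}s_k(t_0).
\end{equation}
Take $t_0$ after the rank of $S$ has become constant. Then all nonzero $s_k$ eventually exceed $1$, and the eigenvalues of $\Omega$ are $s_k/(1+s_k)$.

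(d) By \eqref{gram} and \eqref{Sint}, $S(t_0)\succeq\varepsilon I$. Now apply \eqref{grow}.
\end{proof}

\begin{lem}\label{lemC}
Let $\Omega(t)\in\Sym^q_+$ and $Y(t)$ be continuous and bounded. Suppose that, for $t\ge T$, we have $Y=\Omega z$, $\ker\Omega=\Phi\cN$, and all nonzero eigenvalues of $\Omega$ are at least $\frac12$. Then \eqref{dxi} and \eqref{est} satisfy the three relations in (P1), as well as (P2) and (P3).
\end{lem}

\begin{proof}
Equation \eqref{dxi} is affine in $\xi$, so its solution is global. Let $t\ge T$, and let $\Pi(t)$ be the orthogonal projector onto $(\Phi(t)\cN)^\perp$. Decompose the error as
\[
e:=\xi-z=\eta+\Phi\nu,\qquad \eta:=\Pi e,\quad \nu(t)\in\cN .
\]
Both $\eta$ and $\nu$ are locally absolutely continuous, because $\Phi$ is. We have $\dot e=\Lambda e-\kappa\Omega e$ and $\Omega e=\Omega\eta$, whence
\[
\dot\eta+\Phi\dot\nu=\Lambda\eta-\kappa\Omega\eta .
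\]
Multiply by $\eta^\top$ and use $\eta\perp\Phi\dot\nu$. This gives $\frac12\frac{d}{dt}|\eta|^2\le(a-\frac\kappa2)|\eta|^2=-(\lambda+a)|\eta|^2$, so
\begin{equation}\label{eta}
|\eta(t)|\le c_1e^{-\lambda t-\alpha(t)}
\end{equation}
for some constant $c_1$.

Next, $\frac{d}{dt}(\Phi^{-1}e)=-\kappa\Phi^{-1}\Omega\eta$, which is $O(e^{-\lambda t})$ by \eqref{gron} and \eqref{eta}. So $\Phi^{-1}e$ has a limit $v$. Since $\Phi^{-1}e-\nu=\Phi^{-1}\eta\to0$, we have $v\in\cN$. Using \eqref{gron} and \eqref{eta} again,
\[
|e(t)-\Phi(t)v|=\Big|\int_t^\infty\kappa(s)\Phi(t,s)\Omega(s)\eta(s)\,ds\Big|
\le c_2\int_t^\infty e^{\alpha(s)-\alpha(t)}e^{-\lambda s-\alpha(s)}ds\le\frac{c_2}{\lambda}e^{-\lambda t}.
\]
The hypothesis on the eigenvalues gives $\Omega_c^{-1}\Omega=\Pi$. Therefore
\[
\hat z-z=(I-\Pi)e\in\Phi\cN,\qquad \hat z-z-\Phi v=(I-\Pi)(e-\Phi v),
\]
which proves the three relations in (P1).

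If the trajectory is detectable, then $\Phi v\to0$, because $v$ is a linear combination of elements of $\Theta$. So $\xi-z\to0$ and $\hat z-z\to0$, and both $\xi$ and $\hat z$ are bounded. Condition (ii) and the uniform continuity of $\phil$ on bounded sets give \eqref{conv}. If the trajectory is distinguishable, then $\cN=\{0\}$, so $\hat z=z$ and $\hat x=x$ for $t\ge T$.
\end{proof}

\section{Proof of Proposition~\ref{pro1}}

\emph{Regularity.} The matrix $\Omega_c-\frac12I$ is the projection of $\Omega-\frac12I$ onto the closed convex cone $\Sym^q_+$, in the Frobenius norm. So $\Omega_c$ is Lipschitz in $\Omega$. It satisfies $\Omega_c\succeq\frac12I$, so its inverse is Lipschitz too. All other terms in \eqref{dyn} and \eqref{est} are clearly locally Lipschitz.

\emph{The filter $\Gamma$.} Let $\Phi_M$ be the transition matrix of $M$, and let $\beta:=\lambda+2\|M\|$. Then
\[
\Gamma(t)=\int_0^te^{-\int_s^t\beta}\,\Phi_M^\top(s,t)\cP^\top(s)\cP(s)\Phi_M(s,t)\,ds\succeq0 .
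\]
Since $\|\Phi_M(s,t)\|\le e^{\int_s^t\|M\|}$, we get $\|\Gamma\|\le\sup\|\cP\|^2/\lambda$.

Consider the invertible affine maps $g_t(\theta):=z(t)+\Phi(t)\theta$. For every $\theta$, the signal $\mu(g_t(\theta))$ solves $\dot\mu=M\mu$. As the vectors $\mu(\theta)$ span $\R^N$, it follows that $D_{g_s}=\Phi_M(s,t)D_{g_t}$. Hence
\[
D_{g_t}^\top\Gamma(t)D_{g_t}=\int_0^te^{-\int_s^t\beta}\,D_{g_s}^\top\cP^\top(s)\cP(s)D_{g_s}\,ds .
\]
The image of this matrix is the span $\cE_t$ of the columns of $D_{g_s}^\top\cP^\top(s)$ for $0\le s<t$. The subspaces $\cE_t$ are nondecreasing, so they equal a fixed subspace $\cE$ for all $t\ge t_*$, for some $t_*$. By the definition of $\Theta$ we have $V(\cE)=\Theta$. Thus
\begin{equation}\label{im}
\im\Gamma(t)\subset g_t\cdot\cE\quad\text{for all }t\ge0,\qquad \im\Gamma(t)=g_t\cdot\cE\quad\text{for }t\ge t_* .
\end{equation}
In particular, \eqref{equiv} shows that $g_t(\Theta)\subset V(\im\Gamma(t))$ for all $t$.

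\emph{The switches.} Call $j$ \emph{valid} if $\Gamma(t)\in Z_j$ for all $t\ge0$. For every $j$, the signal $w_j$ stays in $[0,1]$ and is nondecreasing. By Lemma~\ref{lemF}(a), $0\preceq\Omega_j\preceq I$. The solution $Y_j$ is global because \eqref{dY} is affine in $Y_j$.

Suppose $j$ is not valid. Since $Z_j$ is closed, $\dist(\Gamma,Z_j)>0$ on some interval, and $w_j$ becomes positive. From $\dot w_j\ge\lambda w_j(1-w_j)$ we see that $w_j\ge\frac12$ after a finite time. From then on $\sigma_j=0$ and $Y_j$ is constant, so $Y_j$ is bounded.

Suppose $j$ is valid. Then $w_j\equiv0$ and $\sigma_j\equiv1$. Lemma~\ref{lem1}(a) gives
\[
L_j(\Gamma(t))\,\big(z(t)+\Phi(t)\theta\big)=C_j(\Gamma(t))\qquad\text{for all }\theta\in\Theta,\ t\ge0 .
\]
Taking $\theta=0$ and using Lemma~\ref{lemF}(b), we get $Y_j=\Omega_jz$, which is bounded. Subtracting the equation for $\theta=0$ from the others, we get
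\[
\cN\subset\cK_j:=\bigcap_{t\ge0}\ker L_j(\Gamma(t))\Phi(t).
\]

\emph{One valid rule is complete.} Let $j_*$ be the index that Lemma~\ref{lem1}(b) assigns to $\cE$. It is valid by \eqref{im}. For $t\ge t_*$, the solution set of $L_{j_*}\zeta=C_{j_*}$ is the affine hull of $g_t(\Theta)$. This hull is $z+\Phi\cN$, because $0\in\Theta$. So $\ker L_{j_*}(\Gamma(t))=\Phi(t)\cN$ for $t\geq t_*$, and $\cK_{j_*}=\cN$.

\emph{Conclusion.} There are finitely many indices. So for all large $t$ the sums defining $\Omega$ and $Y$ contain exactly the valid ones, with unit weights, and $Y=\Omega z$. By Lemma~\ref{lemF}(c), for all large $t$ each valid $\Omega_j$ vanishes on $\Phi\cN$, and $\Omega_{j_*}\succeq\frac12I$ on $(\Phi\cN)^\perp$. Since $\Omega\succeq\Omega_{j_*}$, we conclude that $\ker\Omega=\Phi\cN$ and that the nonzero eigenvalues of $\Omega$ are at least $\frac12$. Lemma~\ref{lemC} completes the proof. \qed

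\section{Proofs of Propositions~\ref{pro2} and~\ref{pro3}}

\emph{Proposition~\ref{pro2}.} Here $Lz\equiv C$ and $\cK=\cN$. Lemma~\ref{lemF}(a)--(c) shows that $\Omega$ and $Y$ are bounded and satisfy the hypotheses of Lemma~\ref{lemC}. This gives (P1)--(P3). Under \eqref{gram}, Lemma~\ref{lemF}(d) gives $\Omega_c=\Omega$ for $t\ge t_c$, and then $\hat z=\Omega^{-1}Y=z$. \qed

\medskip
\noindent\emph{Proposition~\ref{pro3}.} Let $\theta\in\Theta$, $z':=z+\Phi\theta$ and $x':=\phil(z')$. By (v) and (ii), $z'=\phi(x')$ and $h(x',u)=y$ for all $t$. Differentiating the identity $\phil(\phi(x))=x$ gives $\frac{\partial\phil}{\partial z}(\phi(x))\frac{\partial\phi}{\partial x}(x)=I$. Together with (i), this yields
\[
\dot x'=\frac{\partial\phil}{\partial z}(z')\big(\Lambda(u,y)\phi(x')+B(u,y)\big)
=\frac{\partial\phil}{\partial z}(\phi(x'))\frac{\partial\phi}{\partial x}(x')f(x',u)=f(x',u).
\]
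So $x'$ solves \eqref{sys} with input $u$ and output $y$. Conversely, if $x'$ is such a solution, then $\phi(x')$ solves \eqref{ltv} and satisfies the constraint. Hence $\phi(x')=z+\Phi\theta$ for a unique $\theta\in\Theta$, which establishes the bijection.

Any rule based on $(u,y)$ produces the same estimate for $x$ and $x'$. If \eqref{conv} holds for both, then $x'-x\to0$. Since $x$ is bounded, $\Phi\theta=\phi(x')-\phi(x)\to0$. If \eqref{fct} holds for both, then $\Phi(t)\theta=0$ for large $t$, so $\theta=0$. \qed

\end{document}
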